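\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DA}[1]{\mathcal D(2A)^{\kappa,#1}}
\newcommand{\DB}[1]{\mathcal D(2B)^{\kappa,#1}}

\title{Involutions and $2$-Adic Lifts of Dihedral Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eisele showed that the parameter $c$ in Erdmann's algebras $\DA c$ and $\DB c$ vanishes for every block with dihedral defect group and two simple modules. He also showed that the corresponding $2$-adic order is determined by its reduction and its center. We give a short proof of both results, which treats the two families together and uses only Nakayama's lemma and linear algebra. The parameter is read off from the values of the symmetrizing form on a single unit and on its cube.
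\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic two and let $\OO$ be its ring of Witt vectors. Every block of a group algebra $kG$ is the reduction of a self-dual $\OO$-order, and character theory describes the rational span and the symmetrizing form of this order. One may ask which $k$-algebras admit an order with these data, and how many such orders there are. This article answers both questions for the algebras attached to blocks with dihedral defect group and two simple modules.

By Erdmann's classification \cite{Erdmann}, the basic algebra of such a block is $\DA c$ or $\DB c$ with $c\in\{0,1\}$. The parameter occurs in one relation, $\alpha^2=c\,\omega$, where $\alpha$ is a loop and $\omega$ lies in the socle. Eisele \cite{Eisele} proved that a lift with the rational structure of a block exists only if $c=0$, and that such a lift is determined by its center. He also wrote the lifts down. We reprove these statements under the same hypotheses (Theorems \ref{thm:c} and \ref{thm:explicit} and Corollary \ref{cor:unique}). In particular, only $\DA0$ and $\DB0$ are basic algebras of such blocks (Corollary \ref{cor:blocks}).

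The idea is as follows. Let $e$ lift the vertex idempotent at which $\alpha$ is based, and let $\lambda$ be the symmetrizing form of the lift. We lift $\bar e+\alpha$, up to a rescaling of $\alpha$, to an element $g$ whose eigenvalues $\pm1$ cancel in $\lambda$. Only two further eigenvalues $g_1,g_2$ remain. They are congruent to $1$ modulo $2$ and carry the same weight, so
\[
\lambda(g^3)=(g_1^2-g_1g_2+g_2^2)\,\lambda(g)\equiv\lambda(g)\pmod 2 .
\]
But $g^3-g$ reduces to a non-zero scalar times $c\,\omega$, and the reduction of $\lambda$ does not vanish on $\omega$. Hence $c=0$. A small correction then turns $g$ into an involution, from which the whole order can be written down.

Before \cite{Eisele}, the equality $c=0$ was known for certain quotients of blocks with quaternion defect group \cite{Bleher} and for principal blocks \cite{BLS}. Eisele's argument is, to our knowledge, the only published one for the general case, and it is the one invoked in \cite{Macgregor} and \cite{EEKLS}. It handles $\DB c$ by a discriminant estimate and a case analysis of lattices of rank four. To reach $\DA c$, it builds a correspondence between lifts of derived equivalent algebras from Rickard's lifting theorem \cite{Rickard}, and applies it to a tilting complex of Holm \cite{Holm}. That correspondence is of independent interest, but we neither use nor reprove it.

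The following are taken from \cite{Eisele}: the strategy of excluding algebras through their lifts, the rational conditions, the normal forms, and the role of the monogenic ring $F$ below as a quotient of the center. Our Lemma \ref{lem:F} replaces the discriminant estimate of \cite[Lemma 6.7]{Eisele} by a form of Euler's classical computation of the dual of a monogenic order. The new steps are Lemma \ref{lem:L}, which makes the derived equivalence unnecessary, and the construction and use of $g$.

\section{Foundations and Notation}

Let $K$ be the field of fractions of $\OO$ and let $\nu$ be its valuation, with $\nu(2)=1$. A bar denotes reduction modulo $2$. Fix $n\geq3$ and put $\kappa=2^{n-2}$. For $i\geq 2$ let $K_i=K(\zeta_i+\zeta_i^{-1})$, where $\zeta_i$ is a primitive $2^i$-th root of unity. The index $r$ always runs through $0,\dots,n-3$. The extension $K_{r+2}/K$ is totally ramified of degree $2^r$, and these degrees add up to $\kappa-1$.

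\begin{defi}[The algebras]
Take the quiver with vertices $0,1$ and arrows $\alpha\colon0\to0$, $\beta\colon0\to1$, $\gamma\colon1\to0$, and compose paths from left to right. Let $c\in\{0,1\}$. The algebra $\DA c$ is given by the relations
\[
\gamma\beta=0,\qquad \omega:=(\alpha\beta\gamma)^\kappa=(\beta\gamma\alpha)^\kappa,\qquad \alpha^2=c\,\omega .
\]
In this algebra we put $\eta:=\gamma\alpha\beta$. The algebra $\DB c$ has a further arrow $\eta\colon1\to1$, and its relations are
\[
\gamma\beta=\beta\eta=\eta\gamma=0,\qquad \gamma\alpha\beta=\eta^\kappa,\qquad \omega:=\alpha\beta\gamma=\beta\gamma\alpha,\qquad \alpha^2=c\,\omega .
\]
We speak of \emph{type $(2A)$} and \emph{type $(2B)$}, and write $\overline\Lambda$ for either algebra.
\end{defi}

In both types $\omega$ spans the socle of the projective module at the vertex $0$. It is non-zero and is annihilated by every arrow on either side. In particular $\alpha^2\beta=0$.

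\begin{defi}[Rational conditions, following \cite{Eisele}]\label{def:rat}
Let $\Lambda$ be an $\OO$-order with $\Lambda/2\Lambda=\overline\Lambda$. Let $e$ and $f=1-e$ be idempotents lifting those of the vertices $0$ and $1$. Put $d=2$ in type $(2A)$ and $d=0$ in type $(2B)$. We say that $\Lambda$ \emph{satisfies the rational conditions} if the following hold.
\begin{enumerate}
\item[(i)] The algebra $A=K\otimes\Lambda$ is the direct sum of simple components $A_1,\dots,A_4$ and $C_0,\dots,C_{n-3}$ as in the table. Its last two columns form the decomposition matrix.
\[
\begin{array}{c|c|cc}
\text{component}&\text{isomorphism type}&\text{rank of }e&\text{rank of }f\\\hline
A_1,\ A_2&K&1&0\\
A_3,\ A_4&K^{2\times2}&1&1\\
C_r&K_{r+2}^{(d+1)\times(d+1)}&d&1
\end{array}
\]
\item[(ii)] There are $u_1,u_2,u_3\in K$ with $\nu(u_1)=\nu(u_2)=-n$ and $\nu(u_3)=1-n$ such that $\Lambda$ is self-dual for
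\[
\lambda=u_1(\tr_{A_1}+\tr_{A_2})+u_2(\tr_{A_3}+\tr_{A_4})+u_3\sum_r\operatorname{Tr}_{K_{r+2}/K}\circ\tr_{C_r}.
\]
This means that $\Lambda=\{x\in A\mid\lambda(x\Lambda)\subseteq\OO\}$.
\end{enumerate}
Two such orders of the same type have \emph{equal centers} if there is an $\OO$-algebra isomorphism of their centers under which corresponding components have the same row in the decomposition matrix.
\end{defi}

In \cite{Eisele} the last definition also allows a permutation of the columns. This makes no difference, because $e\Lambda e$ has even rank $4+d^2(\kappa-1)$ and $f\Lambda f$ has odd rank $\kappa+1$.

\begin{notation}
For $\Lambda$ as above put
\[
E=e\Lambda e,\qquad M=e\Lambda f,\qquad N=f\Lambda e,\qquad F=f\Lambda f .
\]
For $x\in eAe$ or $x\in fAf$ write $x_i=\tr_{A_i}(x)$. The map $x\mapsto x_i$ is a $K$-algebra homomorphism on $eAe$ for $1\leq i\leq4$, and on $fAf$ for $i=3,4$. We identify $fAf$ with $K\oplus K\oplus\bigoplus_rK_{r+2}$ and write its elements as $y=(y_3,y_4,y^{(0)},\dots,y^{(n-3)})$.
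\end{notation}

The rings $E$ and $F$ are local with residue field $k$. Hence for $x\in E$ the four numbers $x_i$ lie in $\OO$ and all reduce to the residue class of $x$. The same holds for $y_3$ and $y_4$ if $y\in F$.

Let $a\in E$, $b\in M$, $h\in N$ and $z\in F$ be any lifts of $\alpha,\beta,\gamma$ and $\eta$. Listing the non-zero paths and applying Nakayama's lemma gives, in both types,
\begin{equation}\label{eq:gen}
F=\OO[z],\qquad M=bF+abF,\qquad N=Fh+Fha,\qquad E=\OO e+\OO a+MN .
\end{equation}

\section{Lifts Subject to the Rational Conditions}

Throughout this section $\Lambda$ satisfies the rational conditions.

\subsection{Eigenvalues of the Loops}

\begin{lemma}\label{lem:F}
If $F=\OO[z]$, then $\nu(z_3-z_4)\leq2$. If equality holds, then each $z_3-z^{(r)}$ is a prime element of $K_{r+2}$.
\end{lemma}

\begin{proof}
Let $\mu_r\in\OO[X]$ be the characteristic polynomial of $z^{(r)}$ over $K$, and put $y=(z-z_4)\prod_r\mu_r(z)\in F$. This is a monic polynomial of degree $\kappa$ in $z$. As $1,z,\dots,z^\kappa$ is a basis of $F$, we have $y\notin2F$. All components of $y$ other than $y_3$ vanish, and $(2^n,0,\dots,0)\in F$ by self-duality. Therefore
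\[
n\geq\nu(y_3)=\nu(z_3-z_4)+\sum_r\nu(\mu_r(z_3)).
\]
Since $z-z_3$ lies in the radical of $F$, the element $z_3-z^{(r)}$ has positive valuation. Its norm is $\mu_r(z_3)$. So each of the $n-2$ terms of the sum is at least $1$, with equality exactly when $z_3-z^{(r)}$ is prime.
\end{proof}

\begin{lemma}\label{lem:L}
There are a lift $a\in E$ of $\alpha$ and an $\OO$-submodule $L\subseteq M$ of rank at most two such that $aL\subseteq L$ and $LF=M$.
\end{lemma}

\begin{proof}
Choose lifts $a'\in E$ and $b\in M$ of $\alpha$ and $\beta$, and put $L=\OO b+\OO a'b$. Then $LF=M$ by \eqref{eq:gen}. We claim that the $\OO$-linear map
\[
\Psi\colon E\longrightarrow(M/L)\oplus(M/L),\qquad x\mapsto(xb,\,xa'b)
\]
is onto. It suffices to check this modulo $2$. For $m\in\overline M$, the reduction of $\Psi$ sends
\[
m\gamma\alpha\mapsto(m\gamma\alpha\beta,\,0),\qquad m\gamma\mapsto(0,\,m\gamma\alpha\beta),
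\]
because $\alpha^2\beta=\gamma\beta=0$. The elements $m\gamma\alpha\beta$ span $\overline M/\langle\beta,\alpha\beta\rangle$: in type $(2A)$ we have $\gamma\alpha\beta=\eta$, and in type $(2B)$ the quotient is zero. This proves the claim.

Now $\Psi(a')=(0,a'^2b)$ is divisible by $2$, since $\alpha^2\beta=0$. So $\Psi(a')=2\Psi(x)$ for some $x\in E$, and $a=a'-2x$ satisfies $aL\subseteq L$.
\end{proof}

Fix such $a$ and $L$, and lifts $b\in M$ and $h\in N$ of $\beta$ and $\gamma$. All $a_i$ lie in $2\OO$, as $\alpha$ is nilpotent.

\begin{lemma}\label{lem:gap}
We have $\nu(a_3-a_4)=1$, and $F$ has a generator $z$ with $\nu(z_3-z_4)=2$. In type $(2A)$, moreover, $hb=2q$ for a unit $q$ of $F$.
\end{lemma}

\begin{proof}
We first find a lift $z$ of $\eta$ and elements $p,q\in F$ with
\[
z_i=2(p_i+a_iq_i)\qquad(i=3,4).
\]
In type $(2A)$, the relation $\gamma\beta=0$ gives $hb=2q$ with $q\in F$, and we take $z=hab$ and $p=0$. In type $(2B)$, let $z$ be any lift of $\eta$. The relation $\beta\eta=0$ and \eqref{eq:gen} give $bz=2(bp+abq)$ with $p,q\in F$. The component of $b$ in the line $eA_if$ is non-zero by \eqref{eq:gen}, so we may cancel it.

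Subtracting the two equations yields
\[
z_3-z_4=2q_3(a_3-a_4)+2\bigl((p_3-p_4)+a_4(q_3-q_4)\bigr).
\]
As $p$ and $q$ are polynomials in $z$, the last term lies in $2(z_3-z_4)\OO$. Hence, by Lemma \ref{lem:F},
\[
\nu\bigl(2q_3(a_3-a_4)\bigr)=\nu(z_3-z_4)\leq2 .
\]
Since $a_3-a_4\in2\OO$, equality holds, $\nu(a_3-a_4)=1$, and $q_3$ is a unit. As $F$ is local, $q$ is a unit too.
\end{proof}

\subsection{Vanishing of the Parameter}

By Lemma \ref{lem:gap}, $\theta=2/(a_3-a_4)$ is a unit of $\OO$. Define
\[
g=e+\theta\,(a-a_3e)\in E .
\]
Then $\bar g=\bar e+\bar\theta\alpha$, and
\[
g_1\equiv g_2\equiv1\pmod2,\qquad g_3=1,\qquad g_4=-1 .
\]

\begin{lemma}\label{lem:g}
We have $g^2-e\in A_1\oplus A_2$, and $\lambda(g^m)=u_1(g_1^m+g_2^m)$ for all odd $m\geq 1$.
\end{lemma}

\begin{proof}
The space $KL$ is $g$-stable and has dimension at most two. Since $LF=M$, it projects onto each of the lines $eA_3f$ and $eA_4f$, on which $g$ acts as $1$ and $-1$. So $KL$ has a basis $v_+,v_-$ with $gv_\pm=\pm v_\pm$.

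Let $S$ be one of $A_3$, $A_4$, $C_r$. Then $eSe$ is the endomorphism ring of the vector space $eSf$ over the field $fSf$. This space is spanned by the components of $v_+$ and $v_-$, so $g^2=e$ in $S$.

In type $(2A)$ the space $eC_rf$ has dimension two, so these components form a basis and $\tr_{C_r}(g^m)=0$ for odd $m$. In type $(2B)$ the same is true because $eC_re=0$. Finally, the contributions of $A_3$ and $A_4$ to $\lambda(g^m)$ cancel.
\end{proof}

\begin{thm}\label{thm:c}
If $\DA c$ or $\DB c$ has a lift satisfying the rational conditions, then $c=0$.
\end{thm}

\begin{proof}
We have $\lambda(g)\in\OO$. By Lemma \ref{lem:g},
\[
\lambda(g^3)=(g_1^2-g_1g_2+g_2^2)\,\lambda(g)\equiv\lambda(g)\pmod2 .
\]
So $\bar\lambda$ vanishes on $\bar g^3-\bar g=\bar g\,\bar\theta^2\alpha^2=c\,\bar\theta^2\omega$. Self-duality implies that $\bar\lambda$ vanishes on no non-zero ideal of $\overline\Lambda$. As $k\omega$ is such an ideal, $c=0$.
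\end{proof}

\subsection{Explicit Computation of the Lifts}

We first correct the components of $g$ in $A_1$ and $A_2$.

\begin{lemma}\label{lem:t}
After interchanging $A_1$ and $A_2$ if necessary, there is a $t\in E$ with
\[
t^2=e,\qquad (t_1,t_2,t_3,t_4)=(1,-1,1,-1),\qquad t-g\in A_1\oplus A_2,
\]
such that \eqref{eq:gen} holds with $t$ in place of $a$.
\end{lemma}

\begin{proof}
From $\lambda(g)\in\OO$ we get $g_1+g_2\in2^n\OO$, and hence $\nu(g_1-g_2)=1$. As $c=0$, the element $w=(g^2-e)/2$ lies in $E$. It also lies in $A_1\oplus A_2$, so
\[
u_1w_1(g_1-g_2)=\lambda\bigl(w(g-g_2e)\bigr)\in\OO .
\]
Thus $(g_1-1)(g_1+1)=2w_1\in2^n\OO$. One of the two factors has valuation $1$, so $g_1\equiv\pm1\pmod{2^{n-1}}$. Since $g_2\equiv-g_1\pmod{2^n}$, we may assume that the sign is $+$.

Let $y=(1-g_1,\,-1-g_2)\in A_1\oplus A_2$. Then $y_1\in2^{n-1}\OO$ and $y_1+y_2\in2^n\OO$. For all $x\in E$ we have $x_1\equiv x_2\pmod 2$, and therefore
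\[
\lambda(yx)=u_1\bigl(y_1(x_1-x_2)+(y_1+y_2)x_2\bigr)\in\OO .
\]
So $y\in E$ by self-duality, and $t=g+y$ has the three displayed properties.

Clearly \eqref{eq:gen} holds for $g$. As $yM=Ny=0$, only the assertion on $E$ remains to be checked for $t$. Write $y=\xi e+\xi'g+m$ with $\xi,\xi'\in\OO$ and $m\in MN$. Since $m_1=m_2=0$, we have $\xi'(g_1-g_2)=y_1-y_2\in4\OO$, so $\xi'\in2\OO$. Hence $t=\xi e+(1+\xi')g+m$ with $1+\xi'$ a unit, and $E=\OO e+\OO t+MN$.
\end{proof}

Below, the $\eps_{ij}$ are matrix units. We put $\delta=2$ in type $(2A)$ and $\delta=2^{n-1}$ in type $(2B)$.

\begin{thm}\label{thm:explicit}
The ring $F$ has a generator $z$ with $z_3=2$ and $z_4=-2$. For every such $z$, the elements $\pi_r=2-z^{(r)}$ are prime in $K_{r+2}$, and $\Lambda$ is isomorphic to the unital $\OO$-algebra generated by the following elements:
\[
\begin{array}{c|cccc|c|c}
&A_1&A_2&A_3&A_4&C_r\text{ in type }(2A)&C_r\text{ in type }(2B)\\\hline
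e&1&1&\eps_{11}&\eps_{11}&\eps_{11}+\eps_{22}&0\\
t&1&-1&\eps_{11}&-\eps_{11}&\eps_{12}+\eps_{21}&0\\
b&0&0&\eps_{12}&\eps_{12}&\eps_{13}&0\\
h&0&0&\delta\eps_{21}&\delta\eps_{21}&2\eps_{31}+z^{(r)}\eps_{32}&0\\
z&0&0&2\eps_{22}&-2\eps_{22}&z^{(r)}\eps_{33}&z^{(r)}
\end{array}
\]
Moreover, $F=fZ(\Lambda)$.
\end{thm}

\begin{proof}
An invertible affine substitution over $\OO$ turns the generator of Lemma \ref{lem:gap} into one with $z_3=2$ and $z_4=-2$. Let $z$ be any such generator. The $\pi_r$ are prime by Lemma \ref{lem:F}.

We identify each component $S\neq A_1,A_2$ with the endomorphism ring of $Sf$ over $fSf$. As a basis of $Sf$ we use the components of
\[
(b,f)\ \text{ for }A_3,A_4,\qquad (b,tb,f)\ \text{ for }C_r\text{ in type }(2A),\qquad (f)\ \text{ for }C_r\text{ in type }(2B).
\]
These are bases whenever $M=bF+tbF$, and they give the rows for $e,t,b$ and $z$. It remains to choose $b$ and $h$ suitably, and to find a central element $x\in\Lambda$ with $fx=z$.

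\emph{Type $(2B)$.} As $\overline M\eta=0$, we have $M=\OO b+\OO tb$. By self-duality, an element $(\xi\eps_{21},\xi'\eps_{21})$ of $fAe\subseteq A_3\oplus A_4$ lies in $N$ if and only if $\xi+\xi'$ and $\xi-\xi'$ both lie in $2^n\OO$. So $N=\OO h+\OO ht$ with $h$ as in the table, and the listed elements generate $\Lambda$. The element $x=2t+z$ is scalar in every component, hence central.

\emph{Type $(2A)$.} By Lemma \ref{lem:gap} we may replace $h$ by $q^{-1}h$, so that $hb=2f$. Put $y=htb=hgb$. Then $\bar y=\bar\theta\bar q^{-1}\eta$, so $F=\OO[y]$. Also $y_3=2$ and $y_4=-2$. Thus $z-y$ is the value at $y$ of a polynomial over $\OO$ that vanishes at $\pm2$, and
\[
z=y+(y^2-4)\rho\qquad\text{for some }\rho\in F .
\]
Put $b'=b(f+y\rho)-2tb\rho$. Using $t^2=e$ we find
\[
hb'=2f+2y\rho-2y\rho=2f,\qquad htb'=y+y^2\rho-4\rho=z .
\]
Since $f+y\rho$ is a unit of $F$, Nakayama's lemma gives $M=b'F+tb'F$. Replace $b$ by $b'$. The equations $hb=2f$ and $htb=z$ then give the row for $h$, and the listed elements generate $\Lambda$ by Lemma \ref{lem:t}.

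Finally, let $x=bht+tbh-2t+z$. It commutes with $e$, $t$ and $z$, and we have $xb=bz=bx$ and $hx=zh=xh$. So $x$ is central.
\end{proof}

\begin{remark}
These are the orders of \cite[Theorem 6.13]{Eisele}. In type $(2B)$, the generators given there are $e-t$, $b$, $h$ and $2f-z$. In type $(2A)$ they are $e+t$, $b$ and $-h$, once we interchange $A_1$ and $A_2$ and use the basis $(tb-b,\,b,\,f)$ for $C_r$.
\end{remark}

\begin{corollary}\label{cor:unique}
Let $\Lambda$ and $\Lambda'$ be lifts of $\DA c$, or of $\DB c$, that satisfy the rational conditions and have equal centers. Then $\Lambda\cong\Lambda'$.
\end{corollary}

\begin{proof}
Use the isomorphism of centers to number the components of $K\otimes\Lambda'$ and to identify their centers with those of the components of $A$. By Theorem \ref{thm:explicit}, $F$ and $F'$ are the projections of the two centers to $K\oplus K\oplus\bigoplus_rK_{r+2}$, so $F=F'$. We may therefore apply that theorem to both orders with the same $z$.
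\end{proof}

\section{$2$-Blocks with Dihedral Defect Group}

Let $G$ be a finite group. Let $B$ be a block of $\OO G$ with dihedral defect group of order $2^n$ and exactly two simple modules.

\subsection{Generalities}

We use two classical results, which are also the starting point of \cite{Eisele}. Both are summarized in this form in \cite[Section 3]{BLS}.

\begin{thm}[{Erdmann \cite[Chapters VI, IX and pp.~294--295]{Erdmann}}]\label{thm:erdmann}
The basic algebra of $\overline B$ is $\DA c$ or $\DB c$ for some $c\in\{0,1\}$. The decomposition matrix of $B$ has rows $(1,0)$, $(1,0)$, $(1,1)$, $(1,1)$, followed by $\kappa-1$ rows $(d,1)$, with $d$ as in Definition \ref{def:rat}.
\end{thm}

\begin{thm}[Brauer \cite{Brauer}]\label{thm:brauer}
The characters belonging to the first four rows have height zero and take values in $K$. The other $\kappa-1$ characters have height one. They form $n-2$ Galois orbits over $K$, with character fields $K_2,\dots,K_{n-1}$.
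\end{thm}

\begin{corollary}\label{cor:rat}
The basic order of $B$ satisfies the rational conditions.
\end{corollary}

\begin{proof}
Finite extensions of $K$ have trivial Brauer group, since $K$ is complete and $k$ is algebraically closed \cite[Chapter X, \S7]{Serre}. So the two theorems give condition (i).

The order $\OO G$ is self-dual for the form $\sum_\chi\frac{\chi(1)}{|G|}\chi$, which extracts the coefficient of $1$. Hence so is $\eps\OO G\eps$ for every idempotent $\eps$, and in particular the basic order of $B$. Characters with the same decomposition numbers have the same degree. For $\chi$ in $B$, the valuation of $\chi(1)/|G|$ is the height of $\chi$ minus $n$. This gives condition (ii).
\end{proof}

\subsection{Blocks with Two Simple Modules}

\begin{corollary}\label{cor:blocks}
The block $\overline B$ is Morita equivalent to $\DA0$ or $\DB0$, and the basic order of $B$ is one of the orders in Theorem \ref{thm:explicit}. Two such blocks are Morita equivalent over $\OO$ if and only if they are Morita equivalent over $k$ and have equal centers.
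\end{corollary}

\begin{proof}
By Corollary \ref{cor:rat}, we may apply Theorems \ref{thm:c} and \ref{thm:explicit} and Corollary \ref{cor:unique} to the basic orders. This gives everything except the ``only if'' part. That part holds because a Morita equivalence over $\OO$ reduces to one over $k$, and induces an isomorphism of centers that preserves the decomposition matrix.
\end{proof}

\end{document}
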